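\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bV}{\mathbb V}
\newcommand{\bY}{\mathbb Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\rms}{\mathrm s}
\newcommand{\rmu}{\mathrm u}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\rmi}{\mathrm i}
\newcommand{\Hh}{\bH_\rms^{1/2}}
\DeclareMathOperator{\dom}{dom}

\title{A short proof of the stable manifold theorem for degenerate
evolution equations of kinetic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

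\begin{document}

\begin{abstract}
We give a short proof of the $H^1$ stable manifold theorem of Pogan and
Zumbrun for equations $Au'=Q(u)$, such as the steady Boltzmann equation, in
which $A$ is one-to-one but has no bounded inverse. The ingredients are an
explicit right inverse for the linear part, the inverse function theorem, and
one energy inequality, which also gives exponential decay of kinetic shock and
boundary layers. In an explicit quadratic coordinate, the manifold is a
$C^\infty$ graph over the half-power domain of the stable generator. An example
shows that the graph assertion, as originally worded, is false without a change
of coordinate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

This paper concerns the approach to equilibrium of standing shock and boundary
layers of a relaxation system $A_0u_t+Au_x=Q(u)$ in a Hilbert space $\bH$. The
profile of such a layer solves
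\begin{equation}\label{steady}
Au'=Q(u),\qquad {}'=\mathrm d/\mathrm d\tau,
\end{equation}
and tends to an equilibrium $u^+$ as $\tau\to+\infty$; a shock also tends to an
equilibrium $u^-$ as $\tau\to-\infty$. In kinetic models zero lies in the
essential spectrum of $A$, and the Cauchy problem for \eqref{steady} is
ill-posed. Pogan and Zumbrun \cite[Theorem 1.3, Corollary 1.4]{PZ1} nevertheless
constructed a stable manifold at $u^+$ and an unstable manifold at $u^-$, and
deduced that profiles converging in the $H^1$ sense converge exponentially. Our
aim is a short, self-contained proof of these results.

We work at a single equilibrium $\bar u=u^+$, on $\RR_+$. The statements for
$u^-$ on $\RR_-$ follow by replacing $(\tau,A)$ with $(-\tau,-A)$, which
preserves the hypotheses below and exchanges the stable and unstable subspaces.

\subsection{Assumptions}
The following are in force throughout.

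\medskip
\noindent{\bf Hypothesis (A1)} $A$ is bounded, self-adjoint and one-to-one, and
$Q(u)=B(u,u)$ for a bounded symmetric bilinear map $B$ on $\bH$ with values in a
closed subspace $\bV\neq\{0\}$ of finite codimension.

\medskip
\noindent{\bf Hypothesis (A2)} $Q(\bar u)=0$, the operator $Q'(\bar u)$ is
self-adjoint with kernel $\bV^\perp$, and its restriction $E$ to $\bV$ satisfies
$E\le-\delta I$ for some $\delta>0$.

\medskip
\noindent{\bf Hypothesis (A3)} In the block form $(A_{jk})$ of $A$ on
$\bV^\perp\oplus\bV$, the block $A_{11}$ is invertible.

\medskip
These are the hypotheses of \cite[Theorem 1.3]{PZ1}, less the Kawashima
inequality (H2)(iii) of that paper.

\subsection{Results}
For $v,z\in\bV$ set
\[
Lv=v-A_{11}^{-1}A_{12}v,\qquad
\tilde A=AL=A_{22}-A_{21}A_{11}^{-1}A_{12},\qquad
\Gamma=-E^{-1}\tilde A,\qquad (v,z)=-\langle Ev,z\rangle .
\]
We equip $\bV$ with the inner product $(\cdot,\cdot)$, whose norm $|\cdot|$ is
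equivalent to that of $\bH$. Since $P_\bV L=I$ and
$(\Gamma v,z)=\langle\tilde Av,z\rangle$, the operator $\Gamma$ is bounded,
one-to-one and self-adjoint on $\bV$. Let $P_\rms$ and $P_\rmu=I-P_\rms$ be its
spectral projections for $(0,\infty)$ and $(-\infty,0)$, and put
\[
S=\tilde A^{-1}E=-\Gamma^{-1},\qquad \nu=\|\Gamma\|^{-1},\qquad
\bH_{\rms}=LP_{\rms}\bV,\qquad \bH_{\rmu}=LP_{\rmu}\bV .
\]
Then $\bH=\bH_\rms\oplus\bH_\rmu\oplus\bV^\perp$, and $\Pi=LP_\rms P_\bV$ is the
projection onto the first summand. Let
\[
\bY=P_\rms\bV\cap\dom(|S|^{1/2}),\qquad \Hh=L\bY .
\]
We give $\bY$ the graph norm of $|S|^{1/2}$, and carry it by $L$ to a norm
$\|\cdot\|_{1/2}$ on $\Hh$. Up to equivalence of norms, $\Hh$ is the space
written $\bH_\rms\cap\dom(|\tilde A^{-1}Q_{22}'(\bar u)|^{1/2})$ in \cite{PZ1}.

By an \emph{$H^1$ solution} we mean a function $w\in H^1(\RR_+,\bH)$ such that
$\bar u+w$ solves \eqref{steady} almost everywhere. (For functions of class
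$H^1$, the mild formulation in \cite[Definition 4.1]{PZ1} is the Fourier
transform of the equation, so the two notions agree.) In the coordinate
$w=u-\bar u$, the local stable manifold of size $\rho$ is the set
\begin{equation}\label{defM}
\cM=\{w(0):\ w\text{ is an $H^1$ solution and }\|w\|_{H^1}<\rho\}.
\end{equation}
We also use the coordinate
\begin{equation}\label{chi}
\chi(w)=w+E^{-1}Q(w).
\end{equation}
Since $\chi'(0)=I$, this is a $C^\infty$ diffeomorphism between neighborhoods of
$0$ in $\bH$.

\begin{theorem}\label{main}
Assume (A1)--(A3). There is $\rho_0>0$ such that for each $\rho\in(0,\rho_0]$
the following hold, with $U$ an open neighborhood of $0$ in $\Hh$.
\begin{enumerate}
\item[(i)] $\cM=\iota(U)$ for a $C^\infty$ map $\iota:U\to\bH$ that is
one-to-one, has one-to-one derivative at every point, and satisfies
$\iota(h)=h+O(\|h\|_{1/2}^2)$.
\item[(ii)] $\chi(\cM)=\{h+\cJ(h):h\in U\}$ for a $C^\infty$ map
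$\cJ:U\to\bH_\rmu\oplus\bV^\perp$ with $\cJ(0)=0$ and $\cJ'(0)=0$.
\item[(iii)] An $H^1$ solution with $\sup\|w\|\le\rho_0$ is determined, among
such solutions, by $\Pi w(0)$. In particular $\cM$ itself is the graph of a map
$\Pi\cM\to\bH_\rmu\oplus\bV^\perp$.
\item[(iv)] An $H^1$ solution with $\sup\|w\|\le\rho_0$ and $w(0)\in\cM$ stays
in $\cM$ for all $\tau\ge0$. Every $H^1$ solution, of whatever size, lies in
$\cM$ for all large $\tau$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{decay}
Assume (A1)--(A3), and let $w$ be an $H^1$ solution of any size. For every
$\alpha\in(0,\nu)$ we have $e^{\alpha\tau}w\in H^1(\RR_+,\bH)$, and hence
$\|w(\tau)\|\le Ce^{-\alpha\tau}$ for some $C=C(\alpha,w)$.
\end{corollary}

Theorem \ref{main} departs from the wording of \cite[Theorem 1.3]{PZ1} in one
respect. There the manifold is called a graph over $\Hh$ in the coordinate $w$,
whereas (ii) uses $\chi(w)$. What the proof in \cite{PZ1} constructs is the
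parametrized manifold of (i), which is then written as a graph over its own
projection, as in (iii); see \cite[Theorem 5.7, Remark 5.8]{PZ1}. The later
survey \cite[Theorem 1.5]{Z} also states the result in parametrized form. Whether
the projection contains a ball of $\Hh$ is asked in \cite[Remark 5.9]{PZ1}. In
general it does not, so the original wording has to be amended.

\begin{proposition}\label{counter}
There is a system satisfying (A1)--(A3) and the Kawashima inequality for which
\begin{enumerate}
\item[(i)] there are arbitrarily small $H^1$ solutions with
$\Pi w(\tau)\notin\Hh$ for every $\tau\ge0$;
\item[(ii)] there are arbitrarily small $h\in\Hh$ such that no $H^1$ solution
has $\Pi w(0)=h$.
\end{enumerate}
\end{proposition}

\subsection{Application to Boltzmann's equation}
After a rescaling in velocity, the steady hard-sphere Boltzmann equation
satisfies (A1)--(A2) at each Maxwellian, in the $L^2$ space weighted by that
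Maxwellian; see \cite{MZ} and \cite[Section 2.1]{Z}. Hypothesis (A3) says that
no characteristic speed of the Euler equations vanishes there. Corollary
\ref{decay} thus applies to noncharacteristic shock and boundary layers of any
amplitude that converge to their end states in $H^1$.

\subsection{Discussion and open problems}
Equation \eqref{steady} reduces to $\Gamma v'+v=D(v,v)$ with $D$ bounded and
bilinear. On $H^1(\RR_+,\bV)$, the linear part has the bounded right inverse
\begin{equation}\label{Kformula}
\cK f=f-(\Gamma\partial_\tau+I)^{-1}\Gamma\,(\mathbf 1_{\RR_+}f'),
\end{equation}
where the inverse is taken on the whole line. Because we extend $f'$ by zero,
and not $f$, no jump is created at $\tau=0$, and boundedness is immediate from
Plancherel's theorem. The local diffeomorphism $v\mapsto v-\cK D(v,v)$ then
carries solutions of the nonlinear equation onto solutions of the linear one.
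This is the whole construction.

\subsubsection{Relation to previous work}
The reduction, the choice of $H^1$, the space $\bY$ and the parameter
$\Pi\chi(w(0))$ all come from \cite{PZ1}. Lemma \ref{kernel} is essentially
\cite[Lemma 5.1]{PZ1} and \cite[Lemma 1.4]{Z}; we include its proof. That the
Kawashima inequality is unnecessary is noted in \cite{PZ2,Z}, and the use of the
collision operator as an inner product is classical in transport theory
\cite{Be}. Obtaining stable manifolds from the implicit function theorem in a
space of orbits is Irwin's method \cite{I}; see \cite{AM} for a version based on
right inverses. The energy inequality of Lemma \ref{energy} is due to Nazarov, as
reported among the open problems of \cite{PZ1}, and its application to difference
quotients is taken from Nazarov and Zumbrun \cite[Section 2]{NZ}. That paper
proves smoothing and decay for a larger class of solutions, but relies on
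\cite{PZ1} for the manifold.

The only complete construction of the manifold that we know is that of
\cite{PZ1}, surveyed in \cite{Z}. The present proof is simpler in three ways.
\begin{enumerate}
\item[(a)] Up to the factor $-E^{-1}$, $\cK$ is the modified multiplier of
\cite{PZ1}, defined there as a difference of two terms that need not lie in
$H^1$ separately. Formula \eqref{Kformula} replaces the Green's function
computations and density arguments of \cite[Lemmas 4.8, 5.3]{PZ1} by the few
lines of Lemma \ref{right}.
\item[(b)] We need neither mild solutions nor the bi-semigroup theory of
\cite{LP}, and no operator is estimated in a weighted space
(cf.\ \cite[Section 3, Lemmas 4.4, 4.10, 4.11]{PZ1}).
\item[(c)] The set \eqref{defM} is visibly invariant under translation of
solutions, so the evolution of the parameter need not be followed
(cf.\ \cite[Lemmas 5.4, 5.5]{PZ1}).
\end{enumerate}
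As in \cite{PZ1}, where uniqueness comes from a contraction on a small ball,
uniqueness and invariance concern solutions that stay near $\bar u$. Theorem
\ref{main}(ii) and Proposition \ref{counter} appear to be new. We neither use nor
reprove the results of \cite{PZ1} on the weighted linearization, and we do not
treat the characteristic case $\det A_{11}=0$ considered in \cite{PZ2,Z}.

\subsubsection{Open problems}
The system in Proposition \ref{counter} is an artificial one. We do not know
whether the change of coordinate is also needed for the hard-sphere collision
operator.

\medskip
{\bf Notation.} We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the
inner product and norm of $\bH$, and $P_\bV$, $P_{\bV^\perp}$ for its orthogonal
projections. The norms $\|\Gamma\|$ and $\|D\|$ are taken with respect to
$|\cdot|$. We put $\cH=H^1(\RR_+,\bV)$, with
$\|v\|_\cH^2=\int_0^\infty(|v|^2+|v'|^2)$. Each $v\in\cH$ is continuous, tends to
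$0$ at infinity, and satisfies
\begin{equation}\label{sobolev}
|v(\tau)|^2=-2\operatorname{Re}\int_\tau^\infty(v,v')\le\|v\|_\cH^2 .
\end{equation}
The same holds in $H^1(\RR_+,\bH)$.

\section{The reduced equation and its linearization}\label{s2}

In this section we eliminate the component in $\bV^\perp$, and then find the
kernel and a right inverse of $\Gamma\partial_\tau+I$ on $\cH$. Define the
bounded symmetric bilinear map $D(v,z)=-E^{-1}B(Lv,Lz)$ on $\bV$.

\begin{lemma}\label{reduce}
The $H^1$ solutions are exactly the functions $w=Lv$ with $v\in\cH$ and
\begin{equation}\label{reduced}
\Gamma v'+v=D(v,v).
\end{equation}
\end{lemma}

\begin{proof}
The equation for $w$ is $Aw'=EP_\bV w+Q(w)$, whose right side lies in $\bV$. For
an $H^1$ solution, $P_{\bV^\perp}Aw$ is therefore constant, and it vanishes
because it is square integrable. By (A3) this means that $w=Lv$ with
$v=P_\bV w$. For $w$ of this form the equation reads $\tilde Av'=Ev+Q(Lv)$, which
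is \eqref{reduced} multiplied by $-E$.
\end{proof}

The next two lemmas use only that $\Gamma$ is bounded, self-adjoint and
one-to-one.

\begin{lemma}\label{kernel}
The map $z\mapsto z(0)$ is an isomorphism of the closed subspace
$\cN=\{z\in\cH:\Gamma z'+z=0\}$ onto $\bY$. We denote its inverse by $\cT$.
\end{lemma}

\begin{proof}
Let $P_n$ be the spectral projection of $\Gamma$ for $\{|\lambda|>1/n\}$. As
$\Gamma$ is one-to-one, $P_n\to I$ strongly. The operator $S$ is bounded on
$P_n\bV$, so for $x\in\bV$ the only $P_n\bV$-valued solution of $\Gamma z'+z=0$
starting at $P_nx$ is $z_n(\tau)=e^{\tau S}P_nx$. If $\mu_x$ is the spectral
measure of $\Gamma$ at $x$, Tonelli's theorem gives
\begin{equation}\label{spectral}
\|z_n\|_\cH^2=\int_{|\lambda|>1/n}k\rmd\mu_x,\qquad
k(\lambda)=(1+\lambda^{-2})\int_0^\infty e^{-2\tau/\lambda}\rmd\tau=
\begin{cases}\frac12(\lambda+\lambda^{-1}),&\lambda>0,\\
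+\infty,&\lambda<0.\end{cases}
\end{equation}
Since $\Gamma$ is bounded, $(\int k\rmd\mu_x)^{1/2}$ is finite exactly for
$x\in\bY$, and is an equivalent norm on $\bY$.

If $z\in\cN$ and $x=z(0)$, then $z_n=P_nz\to z$ in $\cH$. Hence
$\int k\rmd\mu_x=\|z\|_\cH^2$, and $x\in\bY$. Conversely, if $x\in\bY$, then
\eqref{spectral} applied to $(P_n-P_m)x$ shows that $(z_n)$ is a Cauchy sequence
in $\cN$. Its limit $z$ has $z(0)=x$ by \eqref{sobolev}.
\end{proof}

\begin{lemma}\label{right}
There is a bounded linear operator $\cK:\cH\to\cH$ such that, for all $f\in\cH$,
\[
(\Gamma\partial_\tau+I)\cK f=f,\qquad P_\rms(\cK f)(0)=P_\rms f(0).
\]
\end{lemma}

\begin{proof}
Let $g\in L^2(\RR,\bV)$ equal $f'$ on $\RR_+$ and $0$ on $\RR_-$. Define $z$ by
its Fourier transform,
\[
\hat z(\omega)=(I+\rmi\omega\Gamma)^{-1}\Gamma\hat g(\omega).
\]
(If $\bH$ is real, complexify and take the real part of $z$.) For real $\lambda$
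and $\omega$ we have
$(1+\omega^2)\lambda^2/(1+\omega^2\lambda^2)\le\max\{1,\lambda^2\}$. By the
spectral theorem and Plancherel's theorem,
\[
\|z\|_{H^1(\RR,\bV)}\le\max\{1,\|\Gamma\|\}\,\|f\|_\cH,\qquad
\Gamma z'+z=\Gamma g .
\]
Set $\cK f=f-z|_{\RR_+}$. Then
$(\Gamma\partial_\tau+I)\cK f=\Gamma f'+f-\Gamma f'=f$. Since $g=0$ on $\RR_-$,
the function $y(\tau)=z(-\tau)$, $\tau\ge0$, lies in $\cH$ and solves
$-\Gamma y'+y=0$. Lemma \ref{kernel}, applied to $-\Gamma$, gives
$z(0)\in P_\rmu\bV$, which is the second assertion.
\end{proof}

\section{Stable manifolds and exponential decay}\label{s3}

In this section we prove Theorem \ref{main} and Corollary \ref{decay}. Uniqueness
and decay both come from the following inequality.

\begin{lemma}\label{energy}
Let $v,\tilde v\in\cH$ solve \eqref{reduced}, with
$\|D\|\sup|v+\tilde v|\le\theta<1$. Then $z=v-\tilde v$ satisfies
\begin{equation}\label{cone}
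2(1-\theta)\int_\tau^\infty|z|^2\le(\Gamma z(\tau),z(\tau)),\qquad\tau\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Gamma z'=-z+D(v+\tilde v,z)$, so
$(\Gamma z,z)'=2\operatorname{Re}(\Gamma z',z)\le-2(1-\theta)|z|^2$. Integrate
over $(\tau,\infty)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
By \eqref{sobolev} and the product rule, $D$ acts as a bounded bilinear map on
$\cH$. Thus
\[
\Phi(v)=v-\cK D(v,v)
\]
is a $C^\infty$ map of $\cH$ to itself, with $\Phi(0)=0$ and $\Phi'(0)=I$. Let
$\Omega=\{v\in\cH:\|Lv\|_{H^1}<\rho\}$, which is a ball for an equivalent norm on
$\cH$. By the inverse function theorem, if $\rho_0$ is small and
$\rho\le\rho_0$, then $\Phi$ is a $C^\infty$ diffeomorphism of $\Omega$ onto an
open set, and $\Phi^{-1}(z)=z+O(\|z\|_\cH^2)$. Lemma \ref{right} and \eqref{chi}
give
\begin{align}
(\Gamma\partial_\tau+I)\Phi(v)&=\Gamma v'+v-D(v,v),\label{id1}\\
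LP_\rms\,\Phi(v)(0)&=LP_\rms\big(v(0)-D(v(0),v(0))\big)=\Pi\chi(Lv(0)).\label{id2}
\end{align}

\noindent\emph{Proof of (i) and (ii).}
By \eqref{id1} and Lemma \ref{kernel}, $v$ solves \eqref{reduced} if and only if
$\Phi(v)\in\cN=\cT\bY$. Define
\[
U=\{Lx:\ x\in\bY,\ \cT x\in\Phi(\Omega)\},\qquad
\iota(Lx)=L\big(\Phi^{-1}(\cT x)\big)(0).
\]
Then $U$ is an open neighborhood of $0$ in $\Hh$, the map $\iota$ is $C^\infty$,
and $\iota(U)=\cM$ by Lemma \ref{reduce}. Since $(\cT x)(0)=x=P_\rms x$, the
expansion of $\Phi^{-1}$ and \eqref{id2} give
\begin{equation}\label{left}
\iota(h)=h+O(\|h\|_{1/2}^2),\qquad \Pi\chi(\iota(h))=h .
\end{equation}
The second identity and its derivative show that $\iota$ and $\iota'(h)$ are
one-to-one, proving (i). It also shows that $\chi(\iota(h))=h+\cJ(h)$, where
$\cJ=(I-\Pi)\,\chi\circ\iota$ is $C^\infty$ with values in
$\bH_\rmu\oplus\bV^\perp$. By the first identity and \eqref{chi},
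$\cJ(h)=O(\|h\|_{1/2}^2)$. This proves (ii).

\smallskip
\noindent\emph{Proof of (iii).}
Decrease $\rho_0$ so that Lemma \ref{energy} applies, with $\theta=1/2$, whenever
$Lv$ and $L\tilde v$ are $H^1$ solutions bounded by $\rho_0$. If
$\Pi Lv(0)=\Pi L\tilde v(0)$, then $z(0)\in P_\rmu\bV$, so
$(\Gamma z(0),z(0))\le0$, and \eqref{cone} forces $z=0$. The solutions in
\eqref{defM} are bounded by $\rho$, by \eqref{sobolev}. Hence $\Pi$ is one-to-one
on $\cM$.

\smallskip
\noindent\emph{Proof of (iv).}
If $w$ is an $H^1$ solution, so is $w(\cdot+\tau)$ for $\tau\ge0$, and its norm
$\|w\|_{H^1(\tau,\infty)}$ decreases to $0$ as $\tau\to\infty$. Hence
$w(\tau)\in\cM$ for large $\tau$, and for all $\tau\ge0$ if $\|w\|_{H^1}<\rho$.
The last condition holds when $\sup\|w\|\le\rho_0$ and $w(0)\in\cM$, because by
(iii) $w$ is then one of the solutions in \eqref{defM}. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{decay}.}
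Write $w=Lv$, and choose $\theta\in(0,1)$ with $\beta:=(1-\theta)\nu>\alpha$.
Since $v(\tau)\to0$, we may assume after a translation that
$2\|D\|\sup|v|\le\theta$. For $z$ as in Lemma \ref{energy}, the function
$F(\tau)=\int_\tau^\infty|z|^2$ satisfies $2\beta F\le|z|^2=-F'$ by \eqref{cone}.
Thus $F(\tau)\le e^{-2\beta\tau}F(0)$.

Apply this to $z=v-0$ and to $z=v(\cdot+s)-v$ with $s>0$. In the second case
divide by $s^2$ and let $s\to0$, so that $z/s\to v'$ in $L^2(\RR_+,\bV)$. Adding
the two estimates, we obtain
\[
\int_\tau^\infty(|v|^2+|v'|^2)\le e^{-2\beta\tau}\|v\|_\cH^2 .
\]
Therefore
\[
\int_0^\infty e^{2\alpha\tau}(|v|^2+|v'|^2)\rmd\tau
\le\sum_{n\ge0}e^{2\alpha(n+1)-2\beta n}\,\|v\|_\cH^2<\infty .
\]
So $e^{\alpha\tau}w\in H^1(\RR_+,\bH)$, and \eqref{sobolev} gives the pointwise
bound. \qed

\section{Necessity of a change of coordinate}\label{s4}

In this section, which the preceding proofs do not use, we show that $\chi$
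cannot be dropped from Theorem \ref{main}(ii).

\medskip
\noindent{\bf Proof of Proposition \ref{counter}.}
In the real space $\ell^2$, with standard basis $(e_n)_{n\ge1}$, let
$Ge_n=n^{-2}e_n$ and $b=\sum_{n\ge2}n^{-1}e_n$. Take $\bH=\RR\oplus\ell^2$,
$\bV=\ell^2$ and $\bar u=(1,0)$. For $u=(p,v)$, write
$v_1=\langle v,e_1\rangle$ and $m=p+v_1$, and set
\[
Au=(m,\ me_1+Gv),\qquad Q(u)=\big(0,\ -mv+v_1^2(I-2G)b\big).
\]
The operator $A$ is self-adjoint, and it is one-to-one because
$\langle Au,u\rangle=m^2+\langle Gv,v\rangle$. Also $A_{11}=1$, $Q(\bar u)=0$ and
$Q'(\bar u)u=(0,-v)$. Hence (A1)--(A3) hold, with $E=-I$. The Kawashima
inequality holds with the skew-symmetric operator $Ku=\frac12(v_1,-pe_1)$, since
\[
\langle(KA-Q'(\bar u))u,u\rangle=\tfrac12(p^2+pv_1-v_1^2)+\|v\|^2
\ge\tfrac14\|u\|^2 .
\]

Here $Lv=(-v_1,v)$, $\Gamma=G$, $P_\rms=I$ and $\Pi L=L$. The space
$\bY=\{x:\sum n^2x_n^2<\infty\}$ contains $e_1$ but not $b$. Equation
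\eqref{reduced} becomes
\[
Gv'+v=v_1^2(I-2G)b,
\]
and for each $a\in\RR$ it has the solution
\[
v^a(\tau)=ae^{-\tau}e_1+a^2e^{-2\tau}b .
\]
We have $\|v^a\|_\cH\to0$ as $a\to0$, while $v^a(\tau)\notin\bY$ for all $\tau$
if $a\ne0$. This proves (i).

Suppose now that $a\neq0$ and that $Lv$ is an $H^1$ solution with
$\Pi Lv(0)=aLe_1$, that is, $v(0)=ae_1$. The first component of the equation
gives $v_1=ae^{-\tau}$, so $v^a-v\in\cN$. By Lemma \ref{kernel},
$a^2b=v^a(0)-v(0)\in\bY$, a contradiction. This proves (ii), with $h=aLe_1$.
\qed

\begin{thebibliography}{PZ2}

\bibitem[AM]{AM} A.~Abbondandolo and P.~Majer, \emph{On the global stable
manifold}, Studia Math. \textbf{177} (2006), 113--131; arXiv:math/0506292.

\bibitem[Be]{Be} R.~Beals, \emph{An abstract treatment of some forward-backward
problems of transport and scattering}, J. Funct. Anal. \textbf{34} (1979), 1--20.

\bibitem[I]{I} M.~C.~Irwin, \emph{On the stable manifold theorem}, Bull. London
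Math. Soc. \textbf{2} (1970), 196--198.

\bibitem[LP]{LP} Y.~Latushkin and A.~Pogan, \emph{The dichotomy theorem for
evolution bi-families}, J. Differential Equations \textbf{245} (2008),
2267--2306.

\bibitem[MZ]{MZ} G.~M\'etivier and K.~Zumbrun, \emph{Existence and sharp
localization in velocity of small-amplitude Boltzmann shocks}, Kinet. Relat.
Models \textbf{2} (2009), 667--705.

\bibitem[NZ]{NZ} F.~Nazarov and K.~Zumbrun, \emph{Instantaneous smoothing and
exponential decay of solutions for a degenerate evolution equation with
application to Boltzmann's equation}, arXiv:2203.14862.

\bibitem[PZ1]{PZ1} A.~Pogan and K.~Zumbrun, \emph{Stable manifolds for a class of
degenerate evolution equations and exponential decay of kinetic shocks},
arXiv:1607.03028. Published, with ``singular'' for ``degenerate'' in the title,
in Kinet. Relat. Models \textbf{12} (2019), 1--36. Our numbered citations and
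comparisons refer to the arXiv text only.

\bibitem[PZ2]{PZ2} A.~Pogan and K.~Zumbrun, \emph{Center manifolds for a class of
degenerate evolution equations and existence of small-amplitude kinetic shocks},
arXiv:1612.05676.

\bibitem[Z]{Z} K.~Zumbrun, \emph{Invariant manifolds for a class of degenerate
evolution equations and structure of kinetic shock layers}, arXiv:1612.06489.

\end{thebibliography}
\end{document}
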